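\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\vect}[1]{\bm{#1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Expect}{\mathbb E}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\proofstep}[1]{\medskip\noindent\textit{#1.}\ }

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{assu*}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Sharp thresholds for the tensorization of entropy\\
under flat-convex interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

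\begin{document}
\maketitle

\begin{abstract}
We show that a Gibbs measure of $N$ particles with a pair interaction of
positive type satisfies the tensorization inequality for entropy, with constant
at most $2$, as soon as the self-interaction of each particle is at most
$c/\log N$. The state spaces and the one-body potentials are arbitrary, and no
other bound is placed on the interaction. For flat-convex many-body energies the
threshold is $c/\sqrt N$. Both thresholds are optimal up to the value of $c$.
For mean field energies that are convex and smooth in total variation, we deduce
a log-Sobolev inequality whose constant tends to the one-particle constant
$\rho$, at a rate depending neither on the dimension nor on $\rho$. For Ising
models, we deduce that the Glauber dynamics mixes rapidly whenever the largest
eigenvalue of the interaction matrix is at most $c/\log N$, whatever the rest of
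the spectrum.
\end{abstract}

\section{Introduction and main results}

Consider $N$ particles, the $i$-th of which lives in a Polish space $E^i$
equipped with a probability measure $\omega^i$. By an \emph{energy} we mean a
real function $\U(p^1,\ldots,p^N)$ of $N$ finitely supported probability
measures, $p^i$ being a measure on $E^i$. The energy is called \emph{two-body}
if, for some real functions $W_{ij}$,
\[
\U(p^1,\ldots,p^N)=\frac12\sum_{i,j=1}^N\iint W_{ij}\dd p^i\dd p^j .
\]
For a configuration $\vect x=(x^1,\ldots,x^N)$ we put
$U(\vect x)\coloneqq\U(\delta_{x^1},\ldots,\delta_{x^N})$. The \emph{Gibbs
measure} is
\[
m_*(\dd\vect x)\coloneqq\frac1Z\,e^{-U(\vect x)}\,\omega(\dd\vect x),
\qquad \omega\coloneqq\omega^1\otimes\cdots\otimes\omega^N,
\]
where $Z$ is the normalizing constant, and $m_*^{i|-i}$ denotes the conditional
law of the $i$-th particle given the others. The basic example is the mean field
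energy $NF\bigl(\frac1N\sum_ip^i\bigr)$, but we do not require the particles to
be exchangeable.

Write $\Ent_m(f)\coloneqq m[f\log f]-m[f]\log m[f]$. We say that $m_*$ satisfies
the \emph{tensorization inequality} with constant $K$ if, for all bounded
measurable $f\geqslant0$,
\begin{equation}\label{eq:at}
\Ent_{m_*}(f)\leqslant K\sum_{i=1}^N\int\Ent_{m_*^{i|-i}}(f)\dd m_* .
\end{equation}
Product measures satisfy it with $K=1$.

There are two reasons to look for \eqref{eq:at}. First, it says that the Glauber
dynamics, which resamples a uniformly chosen particle from its conditional law,
contracts the relative entropy $H(\cdot|m_*)$ by the factor $1-1/(KN)$ at each
step. Second, it transfers functional inequalities from one particle to the
whole system. Recall that a measure $m$ on a Euclidean space satisfies a
\emph{$\rho$-log-Sobolev inequality} if
\[
2\rho\Ent_m(f)\leqslant\int\frac{|\nabla f|^2}{f}\dd m
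\qquad\text{for all positive $f\in\mathcal C^1_{\mathrm b}$.}
\]
If all the conditional laws have this property and \eqref{eq:at} holds, then
$m_*$ has it with constant $\rho/K$.

Our starting point is the note \cite{Wang} of S.~Wang, which proves a
log-Sobolev inequality uniform in $N$ for mean field energies that are convex in
the flat sense, that is, along linear interpolations of measures. Its Poincar\'e
inequality shows that such an interaction, however strong, costs only its
diagonal part. That argument is differential, and it needs the diagonal to be
smaller than the one-particle constant $\rho$, which is typically exponentially
small at low temperature. We ask what flat convexity gives by itself, with no
differential structure and no isoperimetric assumption on single particles.

\begin{assu*}
The function $U$ is bounded and measurable, and
\begin{enumerate}
\item the energy $\U$ is convex in $(p^1,\ldots,p^N)$;
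\item there is a $\kappa>0$ such that, for all $i$, all $x,y\in E^i$ and all
$(p^j)_{j\neq i}$, the function
\[
s\mapsto\U\bigl(p^1,\ldots,(1-s)\delta_x+s\delta_y,\ldots,p^N\bigr)
-\frac{\kappa s^2}2
\]
is concave on $[0,1]$.
\end{enumerate}
\end{assu*}

For a two-body energy the second point reads
\[
W_{ii}(x,x)-W_{ii}(x,y)-W_{ii}(y,x)+W_{ii}(y,y)\leqslant\kappa,
\]
so we call $\kappa$ the \emph{self-interaction}. No bound on $U$ enters the
results. Unbounded one-body potentials are included in the measures $\omega^i$,
which are arbitrary.

\begin{thm}\label{thm:main}
Under the assumption above, the Gibbs measure satisfies \eqref{eq:at} in the
following two cases.
\begin{enumerate}
\item If the energy is two-body and $\kappa\log(eN)\leqslant1/10$, one can take
\[
K=\exp\bigl(5\kappa\log(eN)\bigr)<2 .
\]
\item If $N\kappa^2\leqslant1/100$, one can take
\[
K=\exp\bigl(7(N\kappa^2)^{1/3}\bigr)<5 .
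\]
\end{enumerate}
\end{thm}

The total influence of the other particles on a given one can be of order
$N\kappa$, and so can the operator norm of the interaction. The first case thus
allows both to be as large as $N/\log N$, whereas the Dobrushin and spectral
conditions ask them to be of order $1$. Neither threshold can be improved by
more than a constant factor.

\begin{thm}\label{thm:sharp}
Let $E^i=\{-1,1\}$ and let $\omega^i$ be uniform.
\begin{enumerate}
\item For infinitely many $N$, there is a two-body energy satisfying the
assumption with $\kappa\log(eN)\leqslant80$ for which \eqref{eq:at} forces
$K\geqslant\exp(N^{1/4}/3)$.
\item There is a $c>0$ such that, whenever $\kappa\leqslant1$ and
$N\kappa^2\geqslant1/c$, there is an energy satisfying the assumption for which
\eqref{eq:at} forces $K\geqslant cN\kappa^2$.
\end{enumerate}
\end{thm}

We now return to mean field particles. Let $F\colon\mathcal P_2(\R^d)\to\R$ have
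a measurable flat derivative $\frac{\delta F}{\delta m}$, and suppose that for
some $M>0$ and all $m$, $m'$,
\begin{equation}\label{eq:smooth}
0\leqslant F(m')-F(m)-\int\frac{\delta F}{\delta m}(m,x)\,(m'-m)(\dd x)
\leqslant\frac M2\,\lVert m'-m\rVert_{\mathrm{TV}}^2,
\end{equation}
where $\lVert m'-m\rVert_{\mathrm{TV}}\coloneqq\sup_B|m'(B)-m(B)|$. The lower
bound is flat convexity, and the upper bound holds when the second flat
derivative is bounded. With $\mu_{\vect x}\coloneqq\frac1N\sum_i\delta_{x^i}$,
define the probability measures
\[
m^N_*(\dd\vect x)\propto\exp\bigl(-NF(\mu_{\vect x})\bigr)\dd\vect x,
\qquad
\hat m(\dd x)\propto\exp\Bigl(-\frac{\delta F}{\delta m}(m,x)\Bigr)\dd x .
\]

\begin{cor}\label{cor:mf}
Suppose that \eqref{eq:smooth} holds, and that every $\hat m$ is well defined
and satisfies a $\rho$-log-Sobolev inequality. If $N\geqslant100M^2$, then
$m^N_*$ satisfies a log-Sobolev inequality with constant
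\[
\rho^N=\rho\,\exp\bigl(-8(M^2\!/N)^{1/3}\bigr).
\]
If moreover $F(m)=\iint W\dd m\dd m$ for some function $W$, it suffices that
$N\geqslant10M\log(eN)$, and one can take
\[
\rho^N=\rho\,\exp\bigl(-6M\log(eN)/N\bigr).
\]
\end{cor}

\begin{rem}
In \cite[Remark~1]{Wang} it is left open whether one can have $\rho^N\to\rho$,
and whether the dependence on $d$ can be removed. The corollary answers both
questions affirmatively for energies satisfying \eqref{eq:smooth}. It also makes
the required number of particles independent of $\rho$. For example, take a
two-layer network at inverse temperature $\beta$,
\[
F(m)=\int V\dd m+\beta\int\ell\Bigl(\int h(x,z)\,m(\dd x),z\Bigr)P(\dd z),
\qquad|h|\leqslant1,\quad0\leqslant\partial_1^2\ell\leqslant1 .
\]
Here $M=4\beta$. A width of order $\beta^2$ is therefore enough, and of order
$\beta\log\beta$ for the square loss. The condition in \cite{Wang} involves
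$1/\rho$, for which the general bounds are exponential in $\beta$. On the other
hand, \cite{Wang} bounds a mixed spatial derivative of
$\frac{\delta^2F}{\delta m^2}$ rather than this function itself. It therefore
covers some unbounded interactions, such as $|\int x\dd m|^2$, which
\eqref{eq:smooth} excludes.
\end{rem}

Theorem~\ref{thm:main} applies equally to discrete spins. There it can be
combined with an additional interaction of the opposite sign and bounded norm.

\begin{cor}\label{cor:ising}
Let $J$ and $A$ be positive semidefinite $N\times N$ matrices, let $h\in\R^N$,
and put $a\coloneqq\max_iA_{ii}$. If
\[
40a\log(eN)\leqslant1\qquad\text{and}\qquad
s\coloneqq(1+12a)\lVert J\rVert_{\mathrm{op}}<1,
\]
then the Ising measure on $\{-1,1\}^N$ proportional to
$\exp\bigl(\frac12\sigma\cdot(J-A)\sigma+h\cdot\sigma\bigr)$ satisfies
\eqref{eq:at} with $K=2/(1-s)$.
\end{cor}

By Pinsker's inequality, the Glauber dynamics then mixes in
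$O\bigl(KN\log(N+|h|)\bigr)$ steps. In particular, let the interaction matrix be
any symmetric matrix $L$ with zero diagonal and largest eigenvalue $\lambda$.
Taking $J=0$ and $A=\lambda I-L$, we get $K=2$ as soon as
$\lambda\leqslant1/(40\log(eN))$, with no condition on the other eigenvalues.
The first example of Theorem~\ref{thm:sharp} has $\lambda\leqslant20/\log(eN)$.

The theorems are proved in the next two sections and the corollaries in the
fourth. The last section discusses earlier work and the origin of the tools.

\section{Proof of Theorem~\ref{thm:main}}

The proof has four steps. The first three bound the variance of sums of
one-particle functions, and the last converts this bound into \eqref{eq:at}.

\proofstep{Step 1: Reduction to Ising spins without external field}
Call a function $V\colon[-1,1]^n\to\R$ \emph{$a$-admissible} if it is even and
convex and if, for each $j$, the function $V(t)-at_j^2/2$ is concave in $t_j$.
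Denote by $\langle\cdot\rangle_V$ the average under the probability measure on
$\{-1,1\}^n$ proportional to $e^{-V(\sigma)}$.

\begin{lem}\label{lem:duplicate}
Suppose that $\langle(u\cdot\sigma)^2\rangle_V\leqslant(1+\eta)|u|^2$ for all
$u\in\R^N$ and all $\kappa/2$-admissible $V$ on $[-1,1]^N$. Then, for all
bounded measurable $f_i\colon E^i\to\R$,
\begin{equation}\label{eq:si}
\Var_{m_*}\Bigl(\sum_{i=1}^Nf_i(x^i)\Bigr)
\leqslant(1+\eta)\sum_{i=1}^N\Var_{m_*}\bigl(f_i(x^i)\bigr).
\end{equation}
If the energy is two-body, the hypothesis is needed only for
$V(t)=\frac12t\cdot At$, with $A$ positive semidefinite and
$\max_jA_{jj}\leqslant\kappa/2$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:duplicate}]
Given two configurations $\vect x$, $\vect y$ and $t\in[-1,1]^N$, put
\[
p^i(t)\coloneqq\frac{1+t_i}2\,\delta_{x^i}+\frac{1-t_i}2\,\delta_{y^i},
\qquad
V_{\vect x,\vect y}(t)\coloneqq\U\bigl(p(t)\bigr)+\U\bigl(p(-t)\bigr).
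\]
By the assumption, $V_{\vect x,\vect y}$ is $\kappa/2$-admissible. In the
two-body case it is an even polynomial of degree at most two, so up to an
additive constant it has the form given in the statement.

For $\sigma\in\{-1,1\}^N$, consider the map on pairs $(\vect x,\vect y)$ that
exchanges $x^i$ and $y^i$ whenever $\sigma_i=-1$. It preserves
$\omega\otimes\omega$. It turns $U(\vect x)+U(\vect y)$ into
$V_{\vect x,\vect y}(\sigma)$, and $u_i\coloneqq f_i(x^i)-f_i(y^i)$ into
$\sigma_iu_i$. Write each variance as half the mean squared difference of two
independent copies, apply this map and average over $\sigma$. We obtain
\begin{align*}
2\Var_{m_*}\Bigl(\sum_if_i\Bigr)
&=\frac1{Z^2}\iint2^{-N}\sum_\sigma(u\cdot\sigma)^2
e^{-V_{\vect x,\vect y}(\sigma)}\,\omega(\dd\vect x)\,\omega(\dd\vect y),\\
2\sum_i\Var_{m_*}(f_i)
&=\frac1{Z^2}\iint2^{-N}\sum_\sigma|u|^2
e^{-V_{\vect x,\vect y}(\sigma)}\,\omega(\dd\vect x)\,\omega(\dd\vect y).
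\end{align*}
The hypothesis compares the two integrands for each $(\vect x,\vect y)$.
\end{proof}

The state spaces and the measures $\omega^i$ have now disappeared from the
problem.

\proofstep{Step 2: Two-body energies}
This is the main step.

\begin{prop}\label{prop:quadratic}
Let $A$ be a positive semidefinite $n\times n$ matrix with
$\max_jA_{jj}\leqslant a$, and let $V(t)=\frac12t\cdot At$. If
$\varepsilon\coloneqq2n\exp\bigl(-\pi^2\!/(32a)\bigr)\leqslant1/4$, then for all
$u\in\R^n$,
\[
\langle(u\cdot\sigma)^2\rangle_V\leqslant(1+4a+2n\varepsilon)\,|u|^2 .
\]
\end{prop}

Write $A_{jk}=b_j\cdot b_k$ with $b_j\in\R^n$, so that $|b_j|^2\leqslant a$. Let
$g$ be a standard Gaussian vector in $\R^n$ and put
$\theta_j\coloneqq b_j\cdot g$. Since
$e^{-V(\sigma)}=\Expect\exp(\mathrm i\,\sigma\cdot\theta)$, we have
\begin{equation}\label{eq:fourier}
\begin{gathered}
\mathcal Z\coloneqq2^{-n}\sum_\sigma e^{-V(\sigma)}
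=\Expect\prod_{l}\cos\theta_l,\\
\mathcal Z\,\langle\sigma_j\sigma_k\rangle_V
=-\Expect\Bigl[\sin\theta_j\sin\theta_k\prod_{l\neq j,k}\cos\theta_l\Bigr]
\qquad(j\neq k).
\end{gathered}
\end{equation}
If the weight $\prod_l\cos\theta_l$ were nonnegative, the second formula would
show that the covariance matrix is a diagonal matrix minus a Gram matrix. The
weight is positive on the symmetric convex set
\[
D\coloneqq\{g\in\R^n:|b_j\cdot g|\leqslant\pi/4\text{ for all }j\},
\]
whose complement has probability at most $\varepsilon$. This is not enough,
because $\mathcal Z$ may be exponentially small in $n$. We need the contribution
of the complement to be small \emph{relative to} $\mathcal Z$. To obtain this,
we allow arbitrary phases $\alpha\in\R^n$ and set
\[
G_\alpha\coloneqq\prod_{j=1}^n|\cos(\theta_j+\alpha_j)|,
\qquad
Q\coloneqq\sup_{\alpha\in\R^n}\Expect G_\alpha\in(0,1].
\]

\begin{lem}\label{lem:phases}
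We have $\Expect[G_\alpha\1_{D^c}]\leqslant\varepsilon Q$ for all
$\alpha\in\R^n$, and $\mathcal Z\geqslant(1-2\varepsilon)Q$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:phases}]
Translating $g$ only changes the phases. Hence, for all $v\in\R^n$, with
$\alpha'_j\coloneqq\alpha_j+b_j\cdot v$,
\[
\Expect[G_\alpha e^{v\cdot g}]=e^{|v|^2/2}\Expect G_{\alpha'}
\leqslant e^{|v|^2/2}Q .
\]
Taking $v=\pm\pi b_j/(4a)$ and applying Markov's inequality, we get
\[
\Expect\bigl[G_\alpha\1_{\{\pm\theta_j>\pi/4\}}\bigr]
\leqslant\exp\Bigl(-\frac{\pi^2}{16a}+\frac{\pi^2}{32a}\Bigr)Q .
\]
Summing over $j$ and the two signs proves the first claim.

Next we show that zero phases are the best ones inside $D$:
\begin{equation}\label{eq:inside}
\Expect[G_\alpha\1_D]\leqslant\Expect[G_0\1_D].
\end{equation}
For $s,t\in[-\pi/4,\pi/4]$ we have $\cos(s+t)\geqslant0$, and therefore
\[
|\cos(s+\alpha_j)\cos(-t+\alpha_j)|
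=\frac{|\cos(s+t)+\cos(s-t+2\alpha_j)|}2
\leqslant\frac{\cos(s+t)+1}2=\cos^2\frac{s+t}2 .
\]
Let $\varphi_\alpha$ be the function $G_\alpha\1_D$ multiplied by the Gaussian
density. That density is even and log-concave, and $D$ is symmetric and convex,
so
\[
\varphi_\alpha(g)\,\varphi_\alpha(-g')
\leqslant\varphi_0\Bigl(\frac{g+g'}2\Bigr)^{\!2}
\qquad\text{for all $g,g'\in\R^n$.}
\]
The Pr\'ekopa--Leindler inequality (see \cite{BL}) states that nonnegative
functions with $f_1(g)f_2(g')\leqslant f_0\bigl((g+g')/2\bigr)^2$ for all $g$,
$g'$ satisfy $\int f_1\int f_2\leqslant(\int f_0)^2$. This gives
\eqref{eq:inside}.

Adding \eqref{eq:inside} to the first claim and taking the supremum over
$\alpha$, we find $Q\leqslant\Expect[G_0\1_D]+\varepsilon Q$. Finally, by
\eqref{eq:fourier},
\[
\mathcal Z\geqslant\Expect[G_0\1_D]-\Expect[G_0\1_{D^c}]
\geqslant(1-2\varepsilon)Q . \qedhere
\]
\end{proof}

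\begin{proof}[Proof of Proposition~\ref{prop:quadratic}]
On $D$, the integrand in the second formula of \eqref{eq:fourier} equals
$G_0\tan\theta_j\tan\theta_k$. Everywhere, its absolute value is $G_\alpha$ with
$\alpha_j=\alpha_k=\pi/2$ and the other phases zero. By Lemma~\ref{lem:phases},
\begin{align*}
\mathcal Z\sum_{j\neq k}u_ju_k\langle\sigma_j\sigma_k\rangle_V
&\leqslant\Expect\Bigl[G_0\1_D\Bigl(\sum_ju_j^2\tan^2\theta_j
-\Bigl(\sum_ju_j\tan\theta_j\Bigr)^{\!2}\Bigr)\Bigr]
+\varepsilon Q\Bigl(\sum_j|u_j|\Bigr)^{\!2}\\
&\leqslant\sum_ju_j^2\Expect[G_0\1_D\tan^2\theta_j]+n\varepsilon Q|u|^2 .
\end{align*}
The function $G_0\1_D$ is even and log-concave. By the Brascamp--Lieb inequality
\cite{BL}, under a standard Gaussian measure reweighted by a log-concave
function, the variance of $b\cdot g$ is at most $|b|^2$. Since
$|\tan\theta|\leqslant4|\theta|/\pi$ on $[-\pi/4,\pi/4]$, it follows that
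\[
\Expect[G_0\1_D\tan^2\theta_j]\leqslant\frac{16}{\pi^2}\,a\Expect[G_0\1_D]
\leqslant2aQ .
\]
We conclude by dividing by $\mathcal Z\geqslant Q/2$ and adding the diagonal
terms, whose sum is $|u|^2$.
\end{proof}

Suppose that $\kappa\log(eN)\leqslant1/10$, and take $a=\kappa/2$ and
$n\leqslant N$. Using $\pi^2\!/16>3/5$ and $e^{-y}\leqslant1/(ey)$, we get
\[
2n\varepsilon\leqslant4N^2e^{-\pi^2/(16\kappa)}
\leqslant4e^{-2}e^{-2/(5\kappa)}\leqslant10e^{-3}\kappa\leqslant\kappa .
\]
In particular $\varepsilon\leqslant1/4$. So every two-body system of
$n\leqslant N$ particles with self-interaction $\kappa$ satisfies \eqref{eq:si}
with
\begin{equation}\label{eq:eta1}
\eta=\eta_n\coloneqq3\kappa\leqslant3/10 .
\end{equation}

\proofstep{Step 3: Many-body energies}
The Fourier representation is no longer available. We use instead an approximate
Pr\'ekopa--Leindler inequality on the discrete cube.

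\begin{prop}\label{prop:convex}
If $V$ is $a$-admissible on $[-1,1]^n$, then for all $u\in\R^n$,
\[
\log\langle e^{u\cdot\sigma}\rangle_V
\leqslant\frac12\sum_{j=1}^n\Bigl(|u_j|+\frac a2\Bigr)^{\!2}.
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
For $0\leqslant k\leqslant n$ and $t\in[-1,1]^{n-k}$, define
\[
V_k^u(t)\coloneqq-\log\Bigl(2^{-k}\!\!\sum_{\sigma\in\{-1,1\}^k}\!\!
\exp\Bigl(\sum_{j\leqslant k}u_j\sigma_j-V(\sigma,t)\Bigr)\Bigr),
\qquad
\delta_k\coloneqq\frac12\sum_{j\leqslant k}\Bigl(|u_j|+\frac a2\Bigr)^{\!2}.
\]
We prove by induction on $k$ that for all $t$, $t'$,
\begin{equation}\label{eq:midpoint}
V_k^0\Bigl(\frac{t+t'}2\Bigr)
\leqslant\frac{V_k^u(t)+V_k^{-u}(t')}2+\delta_k .
\end{equation}
The case $k=0$ is the convexity of $V$. The case $k=n$ is the proposition, as
$V_n^u=V_n^{-u}$ by evenness.

Let $k\geqslant1$, fix $t,t'\in[-1,1]^{n-k}$, and put
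$R(s)\coloneqq V_{k-1}^0\bigl(s,(t+t')/2\bigr)$. Sums of log-convex functions
are log-convex, so $R(s)-as^2\!/2$ is concave. In particular,
\begin{equation}\label{eq:rounding}
\frac{R(1)+R(-1)}2\leqslant R(0)+\frac a2 .
\end{equation}
Let $\iota(r)$ be the relative entropy, with respect to the uniform law, of a
random sign of mean $r$. We have $\iota''(r)=1/(1-r^2)\geqslant1$. By the Gibbs
variational principle, there are random signs $s$, $s'$, with means $r$, $r'$,
such that
\[
V_k^u(t)=\Expect V_{k-1}^u(s,t)-u_kr+\iota(r),\qquad
V_k^{-u}(t')=\Expect V_{k-1}^{-u}(s',t')+u_kr'+\iota(r').
\]
Put $\Delta\coloneqq r-r'$ and couple the signs so that they differ with
probability $|\Delta|/2$. Let $s''$ be equal to $s$ or to $s'$ according to an
independent fair coin. We apply the variational principle to $s''$, then
\eqref{eq:rounding} and the strong convexity of $\iota$, and finally the
induction hypothesis:
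\begin{align*}
V_k^0\Bigl(\frac{t+t'}2\Bigr)
&\leqslant\Expect R(s'')+\iota\Bigl(\frac{r+r'}2\Bigr)\\
&\leqslant\Expect R\Bigl(\frac{s+s'}2\Bigr)+\frac{a|\Delta|}4
+\frac{\iota(r)+\iota(r')}2-\frac{\Delta^2}8\\
&\leqslant\frac{V_k^u(t)+V_k^{-u}(t')}2+\delta_{k-1}
+\frac{u_k\Delta}2+\frac{a|\Delta|}4-\frac{\Delta^2}8 .
\end{align*}
The last three terms add up to at most $(|u_k|+a/2)^2\!/2$, which proves
\eqref{eq:midpoint}.
\end{proof}

Suppose that $N\kappa^2\leqslant1/100$, and take $a=\kappa/2$ and
$n\leqslant N$. Then $w\coloneqq(na^2\!/4)^{1/3}\leqslant1/10$. We apply the
proposition to $\sqrt w\,u$ with $|u|=1$. By evenness and the triangle
inequality in $\R^n$,
\[
1+\frac w2\langle(u\cdot\sigma)^2\rangle_V
\leqslant\bigl\langle\cosh(\sqrt w\,u\cdot\sigma)\bigr\rangle_V
\leqslant\exp\Bigl(\frac{w(1+w)^2}2\Bigr)
\leqslant1+\frac w2(1+3w),
\]
where the last inequality follows from $e^y\leqslant1+y+y^2$ on $[0,1]$. As
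$3w=3(n\kappa^2\!/16)^{1/3}$, every system of $n\leqslant N$ particles
satisfying the assumption obeys \eqref{eq:si} with
\begin{equation}\label{eq:eta2}
\eta=\eta_n\coloneqq\tfrac65(n\kappa^2)^{1/3}\leqslant3/10 .
\end{equation}

\proofstep{Step 4: From variance to entropy}
This step follows the entropic independence method of \cite{AJKPV}. We give the
details because our state spaces are not finite. Note that the assumption, with
the same $\kappa$, is preserved when the measures $\omega^i$ are changed and
when one particle is frozen at a given position. The same is true of the
two-body property.

Consider a system of $n$ particles, with $2\leqslant n\leqslant N$. Let
$m=fm_*$ be a probability measure with $f$ bounded above and away from zero.
Denote by $m^i$, $m_*^i$ the one-particle marginals. We first show that
\begin{equation}\label{eq:subadd}
\sum_{i=1}^nH(m^i|m_*^i)\leqslant(1+\eta_n)H(m|m_*).
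\end{equation}
Put $z_i\coloneqq\dd m^i\!/\!\dd m^i_*$ and $\tau\coloneqq1/(1+\eta_n)$. For
$s\in[0,1]$, define
\[
\Lambda(s)\coloneqq\log\int\prod_i\bigl(1-s+sz_i(x^i)\bigr)^\tau
\,m_*(\dd\vect x),
\]
and let $m_s$ be the corresponding tilted probability measure. It is a Gibbs
measure with the same energy and different $\omega^i$, so it satisfies
\eqref{eq:si}. With $f_i\coloneqq(z_i-1)/(1-s+sz_i)$, we thus have
\[
\Lambda''(s)=\tau^2\Var_{m_s}\Bigl(\sum_if_i\Bigr)-\tau\sum_im_s[f_i^2]
\leqslant0 .
\]
Since $\Lambda(0)=\Lambda'(0)=0$, this gives $\Lambda(1)\leqslant0$. The entropy
inequality $m[\psi]\leqslant H(m|m_*)+\log m_*[e^\psi]$, applied to
$\psi=\tau\sum_i\log z_i$, yields \eqref{eq:subadd}.

We now prove \eqref{eq:at} for such densities $f$ by induction on $n$, with
\[
K_n\coloneqq\prod_{k=2}^n\Bigl(1-\frac{\eta_k}{k-1}\Bigr)^{\!-1}.
\]
The case $n=1$ is trivial. Write $H_j\coloneqq\int\Ent_{m_*^{j|-j}}(f)\dd m_*$,
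which is the average under $m$ of $H(m^{j|-j}|m_*^{j|-j})$. By the chain rule,
and by the induction hypothesis applied with the $i$-th particle frozen,
\[
H(m|m_*)\leqslant H(m^i|m_*^i)+K_{n-1}\sum_{j\neq i}H_j .
\]
Summing over $i$ and using \eqref{eq:subadd}, we get
\[
(n-1-\eta_n)H(m|m_*)\leqslant(n-1)K_{n-1}\sum_jH_j,
\]
which closes the induction. Homogeneity and dominated convergence extend
\eqref{eq:at} to all bounded $f\geqslant0$.

Since $\eta_k\leqslant3/10$, we have
$\log K_N\leqslant\frac{10}7\sum_{k=2}^N\eta_k/(k-1)$. In the case
\eqref{eq:eta1}, this is at most $5\kappa\log(eN)$. In the case \eqref{eq:eta2},
it is at most
\[
\frac{12}7\,(2\kappa^2)^{1/3}\sum_{j=1}^{N-1}j^{-2/3}
\leqslant7(N\kappa^2)^{1/3}.
\]
The theorem is proved. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

We identify a measure $p^i$ on $\{-1,1\}$ with its mean $t_i\in[-1,1]$. The
assumption then says that $\U$ is convex in $t$ and that
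$\U(t)-\kappa t_i^2/8$ is concave in each $t_i$.

\proofstep{Part 1: Two-body energies}
The idea is that a sum of many spins behaves like a free variable on a lattice,
and that the periodicity of the lattice creates several phases. Let $\ell$ be a
large odd integer. Divide $N\coloneqq\ell(\ell+1)$ spins into $\ell+1$ blocks of
size $\ell$. Let $z_b$ be half the sum of the $t_i$ in block $b$, and let
$\bar z$ be the average of the $z_b$. Take
\[
\U\coloneqq\frac\kappa2\sum_b(z_b-\bar z)^2
=\min_{y\in\R}\frac\kappa2\sum_b(z_b-y)^2,
\qquad\kappa\coloneqq\frac{4\pi^2}{\log\ell}.
\]
This two-body energy satisfies the assumption, and
$\kappa\log(eN)\to8\pi^2<80$ as $\ell\to\infty$.

Under $\omega$, the $z_b$ are independent, with a centered binomial law $w$ on
$\Z+\frac12$. Put $q(y)\coloneqq\sum_zw(z)e^{-\kappa(z-y)^2/2}$. Choosing
$y=1/2$ in the minimum gives $Z\geqslant q(1/2)^{\ell+1}$. On the event
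$\bar z=0$ the minimum is attained at $y=0$. Hence
\begin{equation}\label{eq:bottleneck}
m_*(\bar z=0)\leqslant\Bigl(\frac{q(0)}{q(1/2)}\Bigr)^{\!\ell+1}.
\end{equation}
The ratios of consecutive binomial coefficients give
$1-2z^2\!/\ell\leqslant w(z)/w(1/2)\leqslant1$ on $\Z+\frac12$. Let
$\Theta(s)\coloneqq\sum_{j\in\Z}e^{-\kappa(j+s)^2/2}$. Then, for a universal
constant $C$,
\[
q(0)\leqslant w(1/2)\,\Theta(1/2),\qquad
q(1/2)\geqslant w(1/2)\bigl(\Theta(0)-C\kappa^{-3/2}\ell^{-1}\bigr).
\]
By Poisson summation and the identity $e^{-2\pi^2/\kappa}=\ell^{-1/2}$,
\[
\Theta(s)=\sqrt{2\pi/\kappa}\,\sum_{j\in\Z}\ell^{-j^2/2}\cos(2\pi js).
\]
So $\Theta(1/2)\leqslant\sqrt{2\pi/\kappa}$ and
$\Theta(0)\geqslant\sqrt{2\pi/\kappa}\,(1+2\ell^{-1/2})$. For large $\ell$ it
follows that $q(1/2)/q(0)\geqslant1+\ell^{-1/2}$, and \eqref{eq:bottleneck}
gives $m_*(\bar z=0)\leqslant e^{-\sqrt\ell/2}$.

We test \eqref{eq:at} with $f=\1_{\{\bar z>0\}}$. By symmetry
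$m_*[f]\in[1/4,1/2]$, so $\Ent_{m_*}(f)\geqslant1/3$. The $i$-th conditional
entropy equals $-r\log r$, where $r$ is the conditional probability that
$\bar z>0$. Since $N$ is even, a single flip cannot take $\bar z$ from a
positive to a negative value. So if $0<r<1$, the conditional probability that
$\bar z=0$ is $1-r$, which is at least $-r\log r$. Thus
\[
\frac13\leqslant KN\,m_*(\bar z=0)\leqslant KNe^{-\sqrt\ell/2},
\]
which gives the claim for large $\ell$.

\proofstep{Part 2: Many-body energies}
Let $\phi(s)\coloneqq s^2\!/2$ for $|s|\leqslant1/2$ and
$\phi(s)\coloneqq|s|/2-1/8$ otherwise. Put $\beta\coloneqq\kappa/4$ and
\[
\U(t)\coloneqq\beta\min_{y\in\R}\sum_{i=1}^N\phi(t_i-y).
\]
This energy is convex, being a partial minimum of a jointly convex function. The
second point of the assumption holds because $\phi''\leqslant1$ and minima of
concave functions are concave. For a spin configuration with sum $S$,
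\[
\sum_i\phi(\sigma_i-y)=\frac N2\bigl(\phi(1-y)+\phi(1+y)\bigr)
+\frac S2\bigl(\phi(1-y)-\phi(1+y)\bigr).
\]
The first bracket is at least $2\phi(1)=3/4$, and the second is at most $1$ in
absolute value. At $y=\pm1/2$ they equal $3/4$ and $\mp1/2$. Therefore
\[
\frac{\beta|S|}4\leqslant\frac{3N\beta}8-U\leqslant\frac{\beta|S|}2 .
\]
Using $\cosh(\beta/4)\geqslant e^{\beta^2/64}$, we deduce that
\[
m_*\Bigl(|S|\leqslant\frac{N\beta}{64}\Bigr)
\leqslant\frac{e^{N\beta^2/128}}{\cosh^N(\beta/4)}\leqslant e^{-N\beta^2/128}.
\]
As $S$ is centered, $\Var_{m_*}(S)\geqslant\frac12(N\beta/64)^2$ when
$N\beta^2\geqslant128$. On the other hand, \eqref{eq:at} applied to
$f=1+\epsilon S$ with $\epsilon\to0$ gives $\Var_{m_*}(S)\leqslant KN$. The
claim follows. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:mf}]
Let each $\omega^i$ be the measure $\hat m$ associated with $m=\delta_0$. With
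$\bar p\coloneqq\frac1N\sum_ip^i$, let
\[
\U(p^1,\ldots,p^N)\coloneqq N\Bigl(F(\bar p)-F(\delta_0)
-\int\frac{\delta F}{\delta m}(\delta_0,x)\,(\bar p-\delta_0)(\dd x)\Bigr).
\]
The Gibbs measure of this energy is $m^N_*$. By \eqref{eq:smooth}, $\U$ is
convex and takes values in $[0,NM/2]$. Moving a mass $s$ in $p^i$ moves $\bar p$
by at most $s/N$ in total variation, so the second point of the assumption holds
with $\kappa=M/N$. Theorem~\ref{thm:main} therefore applies in both cases.

Fix $\vect x$ and replace $x^i$ by a variable point $y$. By \eqref{eq:smooth}
with $m=\mu_{\vect x}$, the function $NF$ of the new empirical measure differs
from $\frac{\delta F}{\delta m}(\mu_{\vect x},y)$ by a function of $y$ with
oscillation at most $M/(2N)$. By the Holley--Stroock lemma
\cite[Proposition~5.1.6]{BGL}, a perturbation of the potential with oscillation
$b$ multiplies a log-Sobolev constant by at least $e^{-b}$. So each conditional
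law of $m^N_*$ has the constant $\rho e^{-M/(2N)}$, and $m^N_*$ has the constant
$\rho e^{-M/(2N)}\!/K$. It remains to note that $M/(2N)$ is smaller than
$(M^2\!/N)^{1/3}$ in the first case and than $M\log(eN)/N$ in the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ising}]
We use the measure decomposition of \cite{BB}, in the entropic form found in
\cite{CE}. Let $m$ be the Ising measure and let $T\coloneqq J^{1/2}$. For
$y\in\R^N$, let $m_y$ be the measure proportional to
$\exp\bigl(-\frac12\sigma\cdot A\sigma+(h+Ty)\cdot\sigma\bigr)$, and let
$e^{\Lambda(y)}$ be its normalizing constant. Then
\[
m=\int m_y\,\nu(\dd y),\qquad
\nu(\dd y)\propto e^{-|y|^2/2+\Lambda(y)}\dd y .
\]
Each $m_y$ falls under the first case of Theorem~\ref{thm:main}, with
$\kappa=4a$ (or it is a product measure, if $a=0$). By \eqref{eq:si} and
\eqref{eq:eta1}, its covariance matrix is at most $(1+12a)I$. Hence
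$\nabla^2\Lambda(y)=\Cov_{m_y}(T\sigma)$ is at most $sI$ for all $y$. By the
Bakry--\'Emery criterion \cite[Corollary~5.7.2]{BGL}, $\nu$ satisfies a
$(1-s)$-log-Sobolev inequality.

Let $f>0$, and put $\Gamma(y)\coloneqq m_y[f]$ and
$m'_y\coloneqq fm_y/\Gamma(y)$. Then
$\nabla\log\Gamma(y)=m'_y[T\sigma]-m_y[T\sigma]$. For all $v\in\R^N$, the
entropy inequality gives
\[
v\cdot\nabla\log\Gamma(y)
\leqslant H(m'_y|m_y)+\Lambda(y+v)-\Lambda(y)-v\cdot\nabla\Lambda(y)
\leqslant H(m'_y|m_y)+\frac{s|v|^2}2 .
\]
Optimizing in $v$ yields
$|\nabla\Gamma|^2\!/\Gamma\leqslant2s\Ent_{m_y}(f)$. Consequently,
\begin{align*}
\Ent_m(f)&=\int\Ent_{m_y}(f)\,\nu(\dd y)+\Ent_\nu(\Gamma)
\leqslant\frac1{1-s}\int\Ent_{m_y}(f)\,\nu(\dd y)\\
&\leqslant\frac2{1-s}\sum_i\iint\Ent_{m_y^{i|-i}}(f)\dd m_y\,\nu(\dd y).
\end{align*}
For any probability measure $m'$, the quantity $\int\Ent_{m'^{\,i|-i}}(f)\dd m'$
is the infimum of $m'[f\log(f/c)-f+c]$ over positive functions $c$ not depending
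on $\sigma_i$. It is therefore concave in $m'$, and Jensen's inequality
concludes.
\end{proof}

\section{Additional comments}

\subsubsection*{Log-Sobolev inequalities for mean field particles}

Uniform inequalities for weak interactions were proved by Guillin, Liu, Wu and
Zhang \cite{GLWZ}. The flat-convex case is due to Kook, Zhang, Chewi, Erdogdu
and Li \cite{KZCEL}, to Wang \cite{Wang}, and to Chewi, Nitanda and Zhang
\cite{CNZ}. The bound of \cite{CNZ} holds for every $N$, comes with a Lipschitz
transport map, and is dimension-free for neural networks. It is, however,
smaller than the corresponding one-particle bound by a factor exponential in the
interaction strength. Bauerschmidt, Bodineau and Dagallier \cite{BBD} and
Monmarch\'e \cite{Monmarche} go beyond flat convexity under conditions on the
free energy, in the direction of the conjecture of Delgadino, Gvalani, Pavliotis
and Smith \cite{DGPS}. They use the flat-convex case as an input. All these
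works rely on functional inequalities for single particles, which
Theorem~\ref{thm:main} does not use.

\subsubsection*{Tensorization and spectral conditions}

The inequality \eqref{eq:at} was obtained under weak dependence conditions by
Marton \cite{Marton} and by Caputo, Menz and Tetali \cite{CMT}, and under strong
log-concavity by Ascolani, Lavenant and Zanella \cite{ALZ}. For Ising models,
the case $A=0$ of Corollary~\ref{cor:ising} is the spectral condition developed
in \cite{BB,EKZ,AJKPV,CE}. It constrains the width of the spectrum, and so
penalizes large negative eigenvalues as much as positive ones. Koehler, Lifshitz
and Risteski \cite{KLR} allow negative eigenvalues, with a different algorithm
whose running time is exponential in their total size. Mikulincer and Sohn
\cite{MS} treat the Glauber dynamics with a single negative outlier. In
Corollary~\ref{cor:ising}, the matrix $A$ may have any rank, and its trace may
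be of order $N/\log N$. We know of no earlier result of this kind.

\subsubsection*{Origin of the tools}

That a positive-type interaction should cost only its diagonal is the lesson of
the Poincar\'e inequality in \cite{Wang}. The duplication in Step~1 is the
classical device of Percus and Lebowitz \cite{Percus,Lebowitz}, and
\eqref{eq:si} is the spectral independence property of Anari, Liu and Oveis
Gharan \cite{ALO}. Formula \eqref{eq:fourier} is the sine-Gordon transformation,
which Fr\"ohlich and Park \cite{FP} used to prove correlation inequalities in
cases where the transformed weight is positive. Similar products of cosines
appear in discrepancy theory \cite{HR}. The new point is Lemma~\ref{lem:phases},
which controls the negative part of the weight by maximizing over phases. The
random midpoint in Step~3 comes from the displacement convexity of entropy on
the cube \cite{OV,GRST}.

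\subsubsection*{Other consequences of Theorem~\ref{thm:main}}

Consider the antiferromagnetic Potts model at inverse temperature $\beta$ on a
graph with $N$ vertices, whose adjacency matrix has smallest eigenvalue
$-\lambda$. Adding $\lambda$ to the diagonal of that matrix does not change the
measure and makes the energy convex, with $\kappa=2\beta\lambda$. So
\eqref{eq:at} holds with $K=2$ if $20\beta\lambda\log(eN)\leqslant1$, for any
degrees, any number of colors and any external fields.

Likewise, consider a linear regression with Gaussian noise of variance $v$,
independent priors supported in $[-1,1]$, and design columns
$X_1$, \dots, $X_N$. The posterior has $\kappa=4\max_i|X_i|^2\!/v$. It satisfies
\eqref{eq:at} with $K=2$ if $v\geqslant40\max_i|X_i|^2\log(eN)$, however
correlated the columns are.

\subsubsection*{What remains open}

The examples of Theorem~\ref{thm:sharp} are not exchangeable, so they do not
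show that the numbers of particles in Corollary~\ref{cor:mf} are optimal for
mean field energies. We also do not know whether $\log N$ in
Theorem~\ref{thm:main} can be replaced by the logarithm of the operator norm of
the interaction. This would be consistent with the first example, and it would
give a statement in infinite volume.

\begin{thebibliography}{99}\small

\bibitem{AJKPV} N.~Anari, V.~Jain, F.~Koehler, H.\,T.~Pham and T.-D.~Vuong.
Entropic independence I: modified log-Sobolev inequalities for fractionally
log-concave distributions and high-temperature Ising models. arXiv:2106.04105.

\bibitem{ALO} N.~Anari, K.~Liu and S.~Oveis Gharan. Spectral independence in
high-dimensional expanders and applications to the hardcore model.
\emph{FOCS}, 2020.

\bibitem{ALZ} F.~Ascolani, H.~Lavenant and G.~Zanella. Entropy contraction of
the Gibbs sampler under log-concavity. arXiv:2410.00858.

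\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of
Markov Diffusion Operators}. Springer, 2014.

\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for
high temperature spin systems. \emph{J.\ Funct.\ Anal.}, 276:2582--2588, 2019.

\bibitem{BBD} R.~Bauerschmidt, T.~Bodineau and B.~Dagallier. A criterion on the
free energy for log-Sobolev inequalities in mean-field particle systems.
arXiv:2503.24372.

\bibitem{BL} H.\,J.~Brascamp and E.\,H.~Lieb. On extensions of the
Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for
log concave functions, and with an application to the diffusion equation.
\emph{J.\ Funct.\ Anal.}, 22:366--389, 1976.

\bibitem{CMT} P.~Caputo, G.~Menz and P.~Tetali. Approximate tensorization of
entropy at high temperature. arXiv:1405.0608.

\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: a framework for proving
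mixing bounds for Markov chains. \emph{FOCS}, 2022.

\bibitem{CNZ} S.~Chewi, A.~Nitanda and M.\,S.~Zhang. Uniform-in-$N$ log-Sobolev
inequality for the mean-field Langevin dynamics with convex energy.
arXiv:2409.10440.

\bibitem{DGPS} M.\,G.~Delgadino, R.\,S.~Gvalani, G.\,A.~Pavliotis and
S.\,A.~Smith. Phase transitions, logarithmic Sobolev inequalities, and
uniform-in-time propagation of chaos for weakly interacting diffusions.
arXiv:2112.06304.

\bibitem{EKZ} R.~Eldan, F.~Koehler and O.~Zeitouni. A spectral condition for
spectral gap: fast mixing in high-temperature Ising models.
\emph{Probab.\ Theory Related Fields}, 182:1035--1051, 2022.

\bibitem{FP} J.~Fr\"ohlich and Y.\,M.~Park. Correlation inequalities and the
thermodynamic limit for classical and quantum continuous systems.
\emph{Comm.\ Math.\ Phys.}, 59:235--266, 1978.

\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali. Displacement
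convexity of entropy and related inequalities on graphs.
\emph{Probab.\ Theory Related Fields}, 160:47--94, 2014.

\bibitem{GLWZ} A.~Guillin, W.~Liu, L.~Wu and C.~Zhang. Uniform Poincar\'e and
logarithmic Sobolev inequalities for mean field particle systems.
\emph{Ann.\ Appl.\ Probab.}, 32:1590--1614, 2022.

\bibitem{HR} R.~Hoberg and T.~Rothvoss. A Fourier-analytic approach for the
discrepancy of random set systems. \emph{SODA}, 2019.

\bibitem{KLR} F.~Koehler, H.~Lee and A.~Risteski. Sampling approximately
low-rank Ising models: MCMC meets variational methods. \emph{COLT}, 2022.

\bibitem{KZCEL} Y.~Kook, M.\,S.~Zhang, S.~Chewi, M.\,A.~Erdogdu and M.\,B.~Li.
Sampling from the mean-field stationary distribution. \emph{COLT}, 2024.

\bibitem{Lebowitz} J.\,L.~Lebowitz. GHS and other inequalities.
\emph{Comm.\ Math.\ Phys.}, 35:87--92, 1974.

\bibitem{Marton} K.~Marton. An inequality for relative entropy and logarithmic
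Sobolev inequalities in Euclidean spaces. \emph{J.\ Funct.\ Anal.},
264:34--61, 2013.

\bibitem{MS} D.~Mikulincer and Y.~Sohn. Fast mixing in Ising models with a
negative spectral outlier via Gaussian approximation. Preprint, 2025.

\bibitem{Monmarche} P.~Monmarch\'e. Equivalence between $N$-particle log-Sobolev
inequalities and non-linear {\L}ojasiewicz inequalities for a class of mean
field systems. arXiv:2609.06574.

\bibitem{OV} Y.~Ollivier and C.~Villani. A curved Brunn--Minkowski inequality on
the discrete hypercube, or: what is the Ricci curvature of the discrete
hypercube? \emph{SIAM J.\ Discrete Math.}, 26:983--996, 2012.

\bibitem{Percus} J.\,K.~Percus. Correlation inequalities for Ising spin
lattices. \emph{Comm.\ Math.\ Phys.}, 40:283--308, 1975.

\bibitem{Wang} S.~Wang. Uniform log-Sobolev inequalities for mean field
particles with flat-convex energy. arXiv:2408.03283.

\end{thebibliography}

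\medskip
\noindent\emph{Correction.} The authors of \cite{KLR} are Koehler, Lee and
Risteski, as listed in the references; the second name is misprinted in
Section~5.

\end{document}
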